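# Lévy Covariances and the Market Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burda, Jurkiewicz, Nowak, Papp and Zahed modeled stock returns as Lévy amplitudes multiplied by correlated signs, and argued that the two ingredients compete in the upper part of the covariance spectrum. We determine the outcome for one-factor signs and tail index $1<\alpha<2$. The market mode lies among the localized states produced by large returns. For $N$ stocks, it survives as a single eigenvector if and only if the number of eigenvalues above it is $o(\sqrt N)$. At fixed sign correlation the transition is at $\alpha=3/2$. Above this value the market eigenvalue has Cauchy fluctuations, and below it the mode dissolves into a Breit–Wigner resonance. We find the center and width of the resonance and the full limit law at the transition. For $\sqrt2<\alpha<3/2$ we also count the eigenvectors that share the mode, with the exact constant.

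## I. Introduction

A collective mode placed among many other levels can remain stationary or spread over its neighbors. This alternative is familiar from nuclear resonances and quantum dots. It also arises in markets with power-law returns, where the common motion of prices supplies the collective mode and isolated large price changes supply the other levels.

Burda et al. [1] observed both effects in SP500 covariances. Some large eigenvalues disappeared when the time series were reshuffled. Others persisted and had localized eigenvectors, as in random Lévy matrices [2]. They proposed that a return is a correlated sign times an independent Lévy amplitude. Their evidence was empirical, and they did not solve the model.

Much has since been proved for independent, identically distributed heavy-tailed entries. The limiting spectral distribution is known [3], and the largest eigenvalues follow the largest entries, with localized eigenvectors [4,5]. Low-rank signals are well understood in light-tailed noise [6], and their effect on the top eigenvalue has been studied at the borderline tail index four [7]. These results concern the bulk or the extreme eigenvalues. In the model of [1] the market mode belongs to neither. At fixed correlation its singular value is of order $N$, while the bulk lies at $N^{1/\alpha}$ and the top of the spectrum at $N^{2/\alpha}$. We know of no earlier result describing a signal in this range.

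We show that the signal undergoes a sharp transition at a third scale, $N^{3/(2\alpha)}$. The proof reduces the covariance matrix to one level coupled to Poisson levels. That limiting system is not new. It is the doorway model with a regular background, whose overlaps were computed by Kohler and collaborators [8]. Its secular equation is of the Šeba type studied in [9], and the Cauchy law of its self-energy is an instance of [10]. We also use the familiar separation of large and small entries [4,5]. Our contribution is the rigorous reduction, and the transition and limit laws for Lévy covariances that follow from it.

Section II defines the model and states the results. Section III treats reshuffling. Section IV expresses the self-energy of the market mode as a sum of independent terms. Section V derives the eigenvector statistics, and Section VI concludes.

## II. Covariances

### A. Model

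For $N$ stocks and $T$ days, with $T/N$ bounded above and below, let
$$M_{ti}=s_{ti}\,\xi_{ti},\qquad \mathbf C=\frac1T M^{\top}M .$$
The amplitudes $\xi_{ti}\ge0$ are i.i.d., independent of the signs, and have mean $m$. For large $x$ they have a $C^1$ density with
$$f(x)\sim\alpha x^{-1-\alpha},\qquad f'(x)=O(x^{-2-\alpha}),\qquad 1<\alpha<2 .$$
Up to a choice of units, this includes Pareto variables and absolute values of symmetric stable and Student variables.

The law of the signs was left open in [1]. We take a one-factor law and condition on the factor. The signs $s_{ti}=\pm1$ are then independent, with
$$\mathbb E s_{ti}=\varepsilon h_tb_i,\qquad \sum_t h_t^2=T,\qquad \sum_i b_i^2=N .$$
The factor values $h_t$ and loadings $b_i$ are uniformly bounded, and the strength $\varepsilon\in(0,1]$ may depend on $N$. The time-averaged sign correlation of stocks $i\ne j$ is $\varepsilon^2b_ib_j$. Signs of Gaussian variables with a fixed positive common correlation are an example.

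Put $u=h/\sqrt T$ and $v=b/\sqrt N$. We call $v$ the market vector. Then
$$\mathbb EM=\theta\,uv^\top,\qquad \theta=m\varepsilon\sqrt{NT}.$$
Throughout, $N\to\infty$ and we assume that $\theta$ is above the bulk scale:
$$q:=N\theta^{-\alpha}\to0 .$$
This always holds for fixed $\varepsilon$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$. The symbols $O_P$ and $o_P$ denote orders in probability, and "w.h.p." means with probability tending to one.

### B. Scales

Set $\Omega_\pm=(N+T\pm2\varepsilon\sqrt{NT})/4$. The center and half-width of the market line will be
$$\sigma_*=\theta-\pi\alpha\,\theta^{1-\alpha}\,\frac{\Omega_+\cos\pi\alpha+\Omega_-}{\sin\pi\alpha},\qquad \Gamma=\pi\alpha\,\Omega_+\theta^{1-\alpha}. \tag{1}$$
We also need the number of amplitudes above $\theta$, their spacing near $\theta$, and a coupling constant:
$$K=NT\theta^{-\alpha},\qquad \Delta=\frac{\theta}{\alpha K},\qquad \gamma=\frac\Gamma\Delta .$$
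They satisfy
$$K\asymp Nq\to\infty,\qquad \Gamma\asymp\theta q,\qquad \gamma\asymp K^2/N\asymp N^3\theta^{-2\alpha}. \tag{2}$$

For a uniformly chosen pair $(t,i)$, define
$$\kappa=\frac{NT\,(u_t+s_{ti}v_i)^2}{4\Omega_+},\qquad g=2\gamma\,(\mathbb E\sqrt\kappa)^2 .$$
The variable $\kappa$ is bounded and has mean one, so $g\asymp\gamma$.

When the law of $\kappa$ converges, let $\{y_j\}$ be a unit Poisson process on $\mathbb R$ with independent marks $\kappa_j$ drawn from the limit law. Put
$$\Phi(\zeta)=\frac1\pi\lim_{L\to\infty}\sum_{|y_j|\le L}\frac{\kappa_j}{\zeta-y_j},\qquad \zeta\notin\{y_j\}. \tag{3}$$

### C. Results

Write the eigenvalues of $\mathbf C$ as $\sigma_k^2/T$, with $\sigma_1\ge\sigma_2\ge\dots\ge0$, and let $V_k$ be orthonormal eigenvectors. The market content and rescaled position of the $k$-th state are
$$Z_k=\langle v,V_k\rangle^2,\qquad X_k=(\sigma_k-\sigma_*)/\Gamma .$$
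The line shape is the probability measure $\nu_N=\sum_kZ_k\delta_{X_k}$.

**Theorem 1.** *The mean line shape $\mathbb E\nu_N$ converges weakly to the standard Cauchy law $dx/\pi(1+x^2)$. A single sample behaves as follows.*

*(i) If $\gamma\to0$, there is a random index $k_*$ with $Z_{k_*}\to1$ and $k_*/K\to1$ in probability. Its position $X_{k_*}$ converges in law to a standard Cauchy variable.*

*(ii) If $\gamma\to\gamma_0\in(0,\infty)$ and the law of $\kappa$ converges, then, in law as random probability measures,*
$$\sum_kZ_k\,\delta_{(X_k,Z_k)}\ \Longrightarrow\sum_{\zeta\in\mathbb R:\ \zeta=\gamma_0\Phi(\zeta)}Z(\zeta)\,\delta_{(\zeta/\gamma_0,\,Z(\zeta))},\qquad Z(\zeta)=\frac1{1-\gamma_0\Phi'(\zeta)}\in(0,1).$$

*(iii) If $\gamma\to\infty$, then $\nu_N$ converges weakly, in probability, to the standard Cauchy law. In particular $\max_kZ_k\to0$ in probability.*

By (2) and passage to subsequences, some eigenvector is asymptotically equal to $\pm v$ if and only if $\theta\gg N^{3/(2\alpha)}$. The critical sign correlation is $\varepsilon^2\asymp N^{3/\alpha-2}$. For fixed $\varepsilon$ we have $\gamma\asymp N^{3-2\alpha}$, so the transition occurs at $\alpha=3/2$.

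To resolve individual eigenvectors in phase (iii), we use the condition
$$\theta^{2+\alpha}\ge N^{2+2/\alpha+\delta}\quad\text{for some fixed }\delta>0. \tag{H}$$
Since $\alpha<2$, it holds automatically when $\gamma$ is bounded. For fixed $\varepsilon$ it means $\alpha>\sqrt2$.

**Theorem 2.** *Let $\chi$ be a standard Gaussian variable and $\varphi$ a bounded continuous function.*

*(a) If $g\to g_0\in(0,\infty)$, then*
$$\mathbb E\sum_kZ_k\,\varphi(Z_k)\to\mathbb E\,\varphi\Big(\frac{\chi^2}{\chi^2+g_0}\Big).$$

*(b) If $g\to\infty$ and (H) holds, then $\sum_kZ_k\,\varphi(gZ_k)\to\mathbb E\varphi(\chi^2)$ in probability. Let $n(r)$ be the least number of eigenvectors whose market contents add up to at least $r\in(0,1)$. Then, in probability,*
$$\frac{n(r)}g\to\mathbb E\big[\chi^{-2};\,\chi^2>c_r\big],\qquad\text{where }\mathbb P(\chi^2>c_r)=r .$$

For example, (a) gives
$$\mathbb E\sum_kZ_k^2\to1-\sqrt{\pi g_0/2}\;e^{g_0/2}\operatorname{erfc}\sqrt{g_0/2}.$$
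This is the function found for the doorway model in [8], with the coupling now fixed by the parameters of the market.

## III. Reshuffling

We first separate the two mechanisms described in [1]. Reshuffling applies an independent uniform permutation to each column of $M$. Primes denote reshuffled quantities in this section.

**Proposition 3.** *Fix $c>0$.*

*(a) For arbitrary signs, and hence both before and after reshuffling,*
$$\#\{k:\sigma_k>c\theta\}=(c^{-\alpha}+o_P(1))K.$$
*The total squared mass of the corresponding eigenvectors outside a set of $o_P(N)$ stocks is $o_P(K)$.*

*(b) If $\bar h=T^{-1}\sum_th_t\to0$, then $\sum_{\sigma_k'>c\theta}\langle v,V_k'\rangle^2\to0$ in probability.*

*Proof.* Put $\tau_1=\theta q^{1/(4\alpha)}$, so that $N\tau_1^{-\alpha}=q^{3/4}$. The entries of size at most $\tau_1$ have squared Hilbert–Schmidt norm $O_P(N^2\tau_1^{2-\alpha})=o_P(\theta^2K)$. They therefore form a matrix of rank $o_P(K)$ plus one of norm $o_P(\theta)$.

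Among the larger entries, only $O_P(Nq^{3/2})=o_P(K)$ share a row or column with another. After these are removed, the nonzero singular values are the remaining amplitudes. Weyl's inequalities and the law of large numbers give the count.

Let $I$ be the set of columns with no amplitude above $\tau_1$, and let $M_I$ be the corresponding submatrix. Each column lies outside $I$ with probability $O(q^{3/4})$. The identity
$$\sum_k\sigma_k^2\,\|V_k|_I\|^2=\|M_I\|_{\rm HS}^2=o_P(\theta^2K)$$
completes (a).

For (b), let $v_I$ be $v$ with its coordinates outside $I$ set to zero. Then $\|v-v_I\|=o_P(1)$. Given $I$, the reshuffled columns are independent, and for $i\in I$ their entries have mean $\varepsilon\bar hb_i\,\mathbb E[\xi\mid\xi\le\tau_1]$. Hence
$$\mathbb E\|M'v_I\|^2\lesssim T\tau_1^{2-\alpha}+\theta^2\bar h^2=o(\theta^2).$$
Chebyshev's inequality for the spectral measure of $v_I$ proves (b). ∎

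## IV. Spectra

This section isolates the interaction between the market mode and the large returns.

### A. Decomposition

We identify a $T\times N$ matrix $B$ with the symmetric matrix $\begin{pmatrix}0&B\\B^\top&0\end{pmatrix}$. Let $H$ correspond to $M$, and put $w_\pm=(u,\pm v)/\sqrt2$. Define the self-energy $\Sigma$ by
$$w_+^\top(z-H)^{-1}w_+=\frac1{z-\Sigma(z)} .$$
Let $H_\perp$ be the compression of $H$ to $w_+^\perp$, with eigenvalues $\mu_j$. Schur's formula gives
$$\Sigma(z)=w_+^\top Hw_++\sum_j\frac{c_j}{z-\mu_j},\qquad c_j\ge0. \tag{4}$$

Choose a cutoff $\tau$ by $p:=N\tau^{-\alpha}=q^\beta$, with a fixed $0<\beta<1-\alpha/2$. When using (H), also take $\beta<\delta/2$. We have $\tau^2=\theta^2q^{2(1-\beta)/\alpha}$ and $\tau^2\lesssim N^{2/\alpha+2\beta}$. Consequently
$$\tau^2=o(\theta\Gamma),\qquad\text{and under (H),}\quad\tau^2\log^2N=o(\theta\Delta). \tag{5}$$
Put $\ell=\log(1/q)$, so that $p\ell\to0$ and $q\ell^2\to0$. Under (H), $q\le N^{-\alpha/(\alpha+2)}$ and thus $\log N\lesssim\ell$.

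Let $m_\tau=\mathbb E[\xi\mid\xi\le\tau]$, $\theta_\tau=m_\tau\varepsilon\sqrt{NT}\sim\theta$, and $W_{ti}=M_{ti}-m_\tau\varepsilon h_tb_i$. Then
$$H=W+\theta_\tau(w_+w_+^\top-w_-w_-^\top).$$
View the pairs $e=(t,i)$ as edges of a bipartite graph, and let $\mathcal B=\{e:\xi_e>\tau\}$. Split $W=D+A$, where $D$ is supported on $\mathcal B$ and $A$ on its complement. Given $D$, the entries $A_e$ are independent and satisfy
$$\mathbb EA_e=0,\qquad|A_e|\le2\tau,\qquad\mathbb EA_e^2\le\varsigma^2:=C\tau^2/N. \tag{6}$$
Let $\mathsf E_e$ be the adjacency matrix of the single edge $e$, and set $D_e=W_e\mathsf E_e$ for $e\in\mathcal B$.

### B. Large entries

The expected number of cycles in $\mathcal B$ is at most $\sum_{k\ge4}(Cp)^k\to0$. We may therefore assume that $\mathcal B$ is a forest. By Cayley's formula, the expected number of tree components with $k$ edges is at most $N(Cp)^k$.

**Lemma 4.** *Given $\mathcal B$, the mean eigenvalue density of $D$ on a component with $k\ge1$ edges is at most $C^k\tau^\alpha y^{-1-\alpha}$ at $y>0$.*

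*Proof.* Condition also on the signs. The joint density of the magnitudes $x_e=|W_e|$ is at most $C^k$ times a product of Pareto densities of index $\alpha$ on $[\tau/2,\infty)$. It suffices to use this product law.

Under it, $r=\min_ex_e$ is Pareto of index $k\alpha$ and is independent of $x/r$. Given $x/r$, each positive eigenvalue $\lambda$ is a fixed multiple of $r$. Its conditional density at $y$ is therefore at most $(k\alpha/y)\,\mathbb P(\lambda>y\mid x/r)$. Finally,
$$\mathbb P(\lambda>y)\le\mathbb P\Big(\sum_ex_e>y\Big)\le k(k\tau/y)^\alpha .$$
Sum over the at most $k+1$ eigenvalues. ∎

Let $J=[\theta/2,2\theta]$. The components with $k$ edges together contribute a mean eigenvalue density on $J$ of at most
$$C(Cp)^{k-1}/\Delta. \tag{7}$$

We consider deterministic spectral parameters $z=\theta(1+o(1))$ of two types:

- **Type I:** $\eta:=\operatorname{Im}z\asymp\Gamma$.
- **Type II:** (H) holds, $\eta=c\Delta$ with $c>0$ fixed, and $\operatorname{Im}z$ is $\eta$ or $0$.

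We work on the event that $z$ is at distance at least $\eta$ from the spectrum of $D$ and from all $|W_e|$, $e\in\mathcal B$. This is automatic for nonreal $z$. For real $z$, its probability is at least $1-Cc-o(1)$ by (7) and the bound on $f$. The restriction is removed at the end by letting $c\to0$.

On this event, $|z-\lambda|\ge\max(\eta,|\operatorname{Re}z-\lambda|)$ for each of these numbers $\lambda$. The inverse of this lower bound has integral $O(\ell)$ over $J$, and its inverse square has integral $O(1/\eta)$.

Let $R=(z-D)^{-1}$, let $P$ be the spectral projection of $D$ onto $J$, and let $Q=1-P$. Then $\|QR\|\lesssim1/\theta$. Fix a real unit vector $w$ with $\|w\|_\infty\lesssim N^{-1/2}$. Its squared mass on a component with $k$ edges is $O(k/N)$. Summing (7) gives
$$\operatorname{Tr}P=O_P(Nq),\qquad\operatorname{Tr}P|R|=O_P(\ell/\Delta),\qquad\|Rw\|^2=O_P\big(\theta^{-2}(1+\Gamma/\eta)\big). \tag{8}$$

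Define
$$t_z(x)=z^2\Big(\frac1{z-x}-\frac1z\Big)=x+\frac{x^2}{z-x}.$$
It obeys
$$|t_z(x)|\lesssim\min(|x|,\theta)+\frac{\theta^2\mathbf 1_J(x)}{|z-x|}. \tag{9}$$
We claim that the large entries contribute additively:
$$w^\top t_z(D)w=\sum_{e\in\mathcal B}w^\top t_z(D_e)w+o_P(\Gamma). \tag{10}$$

Isolated edges produce no error. For a component $\mathcal T$ with $k\ge2$ edges, put $L=\sum_{e\in\mathcal T}|W_e|$. If $L\le\theta/2$, we use the cancellation of the linear parts of $t_z$. Otherwise we use (9). In both cases,
$$\Big\|t_z(D_{\mathcal T})-\sum_{e\in\mathcal T}t_z(D_e)\Big\|\lesssim k\min(L^2/\theta,\theta)+\sum_\lambda\frac{\theta^2}{|z-\lambda|},$$
where $\lambda$ ranges over the eigenvalues in $J$ of $D_{\mathcal T}$ and of the $D_e$.

The tail bound and Lemma 4 show that the right side has conditional mean at most $C^k\tau^\alpha\theta^{1-\alpha}\ell$ on our event. The mean absolute error in (10) is thus at most
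$$\sum_{k\ge2}(Cp)^k\tau^\alpha\theta^{1-\alpha}\ell\lesssim p\ell\,\Gamma=o(\Gamma).$$
This proves (10). Taking expectations in (9) also gives
$$\sum_{e\in\mathcal B}|w^\top t_z(D_e)w|=O_P(N\tau^{1-\alpha}+\Gamma\ell)=O_P(\tau+\Gamma\ell). \tag{11}$$

### C. Small entries

The norm of $A$ can be much larger than $\Gamma$ and $\Delta$, so a norm bound alone does not remove it. We also use its conditional independence.

**Lemma 5.** *Condition on $D$. For fixed complex vectors $\phi$ and matrices $B$,*
$$\mathbb E|\phi^\top A\phi|^2\lesssim\frac{\tau^2}N\|\phi\|^4,\qquad\mathbb E\|BA\phi\|^2\lesssim\frac{\tau^2}N\|B\|_{\rm HS}^2\|\phi\|^2,\qquad\mathbb E\|ABA\phi\|^2\lesssim\tau^4\|B\|^2\|\phi\|^2 .$$
*Moreover $\|A\|=O_P(\tau\log N)$.*

*Proof.* Write $A=\sum_eA_e\mathsf E_e$ and $n=N+T$. The first two bounds follow from (6) by summing variances.

For the third, note that $\sum_e\mathsf E_e^2\le n$, and expand $ABA\phi=\sum_{e,f}A_eA_f\mathsf E_eB\mathsf E_f\phi$. Terms belonging to distinct unordered pairs with $e\ne f$ are orthogonal. They contribute at most $2\varsigma^4n^2\|B\|^2\|\phi\|^2$. The sum over $e=f$ has variance at most $4\tau^2\varsigma^2n\|B\|^2\|\phi\|^2$. By Cauchy–Schwarz, its mean has norm at most $\varsigma^2n\|B\|\|\phi\|$.

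The last claim follows from the matrix Bernstein inequality [11], which here reads
$$\mathbb P(\|A\|\ge x)\le2n\exp\Big(-\frac{x^2}{2n\varsigma^2+4\tau x/3}\Big).\qquad∎$$

**Lemma 6.** *Let $G=(z-W)^{-1}$. For $z$ of either type,*
$$w^\top Gw=w^\top Rw+o_P(\Gamma/\theta^2).$$
*For real $z$ of type II, the matrices $W$ and $D$ have the same number of eigenvalues above $z$ w.h.p.*

*Proof.* With $\phi=Rw$ and $a=A\phi$, the resolvent identity gives
$$w^\top Gw-w^\top Rw=\phi^\top A\phi+a^\top Ga .$$
By (8) and Lemma 5, the first term divided by $\Gamma/\theta^2$ is $O_P(\tau N^{-1/2}(\Gamma^{-1}+\eta^{-1}))$. This vanishes by (5), since
$$\frac{\tau^2}{N\Gamma^2}\asymp\frac1K\,\frac{\tau^2}{\theta\Gamma},\qquad\frac{\tau^2}{N\Delta^2}\asymp q\,\frac{\tau^2}{\theta\Delta}.$$
For the second term, by (5) and (8) it suffices to prove
$$a^\top Ga=O_P(\tau^2\|\phi\|^2/\theta). \tag{12}$$

*Type I.* Put $a'=QRa$ and $r=Pa+Aa'$. Then $a=(z-W)a'+r$, so
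$$a^\top Ga=a^\top a'+r^\top a'+r^\top Gr .$$
Lemma 5 gives $\|a\|=O_P(\tau\|\phi\|)$, and $\|a'\|\lesssim\|a\|/\theta$. Together with (5) and (8), it also gives
$$\|r\|^2=O_P\big((q+\tau^2/\theta^2)\,\tau^2\|\phi\|^2\big)=O_P(q\tau^2\|\phi\|^2).$$
Since $\|G\|\le1/\eta\asymp1/(q\theta)$, (12) follows.

*Type II.* Put $\mathcal K=|R|^{1/2}A|R|^{1/2}$. Each block of $\mathcal K$ involving $Q$ has norm at most $C\|A\|/\sqrt{\theta\eta}=o_P(1)$. For the remaining block, Lemma 5 applied column by column gives
$$\mathbb E\big[\|P\mathcal KP\|_{\rm HS}^2\mid D\big]\lesssim\frac{\tau^2}N(\operatorname{Tr}P|R|)^2=O_P\Big(q\ell^2\frac{\tau^2}{\theta\Delta}\Big).$$
Hence $\|\mathcal K\|=o_P(1)$.

The matrix $\mathcal U=(z-D)|R|$ is unitary, and $G=|R|^{1/2}(\mathcal U-\mathcal K)^{-1}|R|^{1/2}$. Thus, w.h.p.,
$$|a^\top Ga|\le2\||R|^{1/2}a\|^2=O_P\big(\tau^2\|\phi\|^2\operatorname{Tr}|R|/N\big).$$
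By (8), $\operatorname{Tr}|R|=O_P(N/\theta+\ell/\Delta)=O_P(N/\theta)$. This proves (12).

Finally, $\|\mathcal K\|<1$ makes $z-D-sA$ invertible for all $s\in[0,1]$. For real $z$, no eigenvalue crosses $z$ along this path. ∎

### D. Self-energy

Define the sum of independent terms
$$\Sigma_0(z)=\theta_\tau+\sum_{e\in\mathcal B}\big[\omega_e^+t_z(W_e)+\omega_e^-t_z(-W_e)\big],\qquad\omega_{ti}^\pm=\frac{(u_t\pm v_i)^2}4 .$$
The bracket equals $w_+^\top t_z(D_e)w_+$.

**Proposition 7.** *For nonreal $z$ of either type, $\Sigma(z)=\Sigma_0(z)+o_P(\Gamma)$. For real $z$ of type II, the matrices $H_\perp$ and $D$ have the same number of eigenvalues above $z$ w.h.p.*

*Proof.* Let $F$ be the $2\times2$ compression of $G$ to $(w_+,w_-)$, and write $F=z^{-1}+z^{-2}S$. Lemma 6, (10), (11) and polarization give
$$\theta_\tau+S_{++}=\Sigma_0+o_P(\Gamma),\qquad\|S\|=O_P(\tau+\Gamma\ell).$$
In particular $\|S\|^2/\theta=o_P(\Gamma)$, so $F^{-1}=z-S+o_P(\Gamma)$.

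The compression of $(z-H)^{-1}$ is the inverse of $F^{-1}-\theta_\tau\operatorname{diag}(1,-1)$. This last matrix has $(-,-)$ entry $(2+o_P(1))\theta$. Its Schur complement is therefore $z-\theta_\tau-S_{++}+o_P(\Gamma)$, which proves the first claim.

For real $z$, the matrix $F$ is positive definite w.h.p. Then, for $s_\pm\ge0$,
$$\frac{\det(z-W+s_+w_+w_+^\top+s_-w_-w_-^\top)}{\det(z-W)}=1+s_+F_{++}+s_-F_{--}+s_+s_-\det F>0 .$$
So no eigenvalue of $W-s_+w_+w_+^\top-s_-w_-w_-^\top$ crosses $z$ as $s_\pm$ increase.

Set $s_-=\theta_\tau$ and let $s_+\to\infty$. One eigenvalue tends to $-\infty$, and the others tend to those of $H_\perp$. None of these equals $z$, because the coefficient of $s_+$ above is nonzero. Lemma 6 finishes the proof. ∎

We next compute the mean and variance of $\Sigma_0$. Let $\rho(x)\,dx$ be the mean of $\sum_{e\in\mathcal B}(\omega_e^+\delta_{W_e}+\omega_e^-\delta_{-W_e})$. The assumptions on $f$ give $\rho(x)\lesssim N|x|^{-1-\alpha}$ everywhere and $|\rho'|\lesssim N\theta^{-2-\alpha}$ on $J$. Averaging over the signs gives, for fixed $y>0$,
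$$\rho(\pm\theta y)=\alpha\theta^{-1-\alpha}\big(\Omega_\pm y^{-1-\alpha}+o(N)\big).$$
Since the small entries are centered,
$$\int x\rho(x)\,dx=\sum_{t,i}u_tv_i\,\mathbb EW_{ti}=\theta-\theta_\tau .$$

It remains to integrate $x^2/(z-x)$ against $\rho$. We use dominated convergence away from $x=\theta$ and the Lipschitz bound near it. Uniformly as $z/\theta\to1$ in the upper half-plane,
$$\mathbb E\Sigma_0(z)=\theta+\alpha\theta^{1-\alpha}\Big[\Omega_+\int_0^\infty\frac{y^{1-\alpha}\,dy}{1+i0-y}+\Omega_-\int_0^\infty\frac{y^{1-\alpha}\,dy}{1+y}\Big]+o(\Gamma).$$
The two integrals equal $-\pi\cot\pi\alpha-i\pi$ and $-\pi/\sin\pi\alpha$. By (1),
$$\mathbb E\Sigma_0(z)=\sigma_*-i\Gamma+o(\Gamma). \tag{13}$$

Now restrict the sum in $\Sigma_0$ to edges with $|W_e|$ in a set $\mathcal S$. Independence, (9) and $\theta^{3-\alpha}\asymp\Gamma^2\Delta$ bound the variance of the restricted sum by
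$$C\,\Gamma^2\Delta\Big(\frac1\theta+\int_{J\cap\mathcal S}\frac{dx}{|z-x|^2}\Big). \tag{14}$$

## V. States

We now pass from the self-energy to individual eigenvectors. Since $\kappa$ is bounded, we may work along subsequences on which its law converges and $\gamma$ has a limit in $[0,\infty]$.

### A. Poisson background

The following facts are in the spirit of [8–10]. We prove the versions needed here.

**Lemma 8.** *The function $\Phi$ exists almost surely and is stationary under real translations, jointly with $\{y_j\}$. The variable $\Phi(0)$ is standard Cauchy, and*
$$-\Phi'(0)\overset d=2(\mathbb E\sqrt\kappa)^2/\chi^2. \tag{15}$$
*For $0\le\gamma_0<\infty$ and measurable $\varphi\ge0$,*
$$\mathbb E\sum_{\zeta\in\mathbb R:\ \zeta=\gamma_0\Phi(\zeta)}\frac{\varphi(\Phi(\zeta),-\Phi'(\zeta))}{1-\gamma_0\Phi'(\zeta)}=\mathbb E\,\varphi(\Phi(0),-\Phi'(0)). \tag{16}$$

*Proof.* The sum $\sum_{1<|y_j|\le L}\kappa_j/y_j$ is an $L^2$-bounded martingale in $L$. The series $\sum_j\kappa_j[(\zeta-y_j)^{-1}+y_j^{-1}]$ converges absolutely and locally uniformly off $\{y_j\}$. Hence (3) exists. Translating the summation window changes the sum by $O_P(1/L)$, which proves stationarity.

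The exponential formula for Poisson processes gives
$$\mathbb Ee^{is\Phi(0)}=\exp\Big(-\mathbb E\int\Big(1-\cos\frac{s\kappa}{\pi y}\Big)dy\Big)=e^{-|s|}$$
and, for $s\ge0$,
$$\mathbb Ee^{s\Phi'(0)}=\exp\Big(-\mathbb E\int\big(1-e^{-s\kappa/\pi y^2}\big)dy\Big)=e^{-2\sqrt s\,\mathbb E\sqrt\kappa}.$$
Comparison with $\mathbb Ee^{-s/\chi^2}=e^{-\sqrt{2s}}$ proves (15).

In (16), replace the root equation by $\zeta-\gamma_0\Phi(\zeta)=x$. By stationarity the expectation does not depend on $x$. Integrating over $x\in[0,1]$ and changing variables, it equals
$$\int\mathbb E\Big[\mathbf 1\{\zeta-\gamma_0\Phi(\zeta)\in[0,1]\}\,\varphi(\Phi(\zeta),-\Phi'(\zeta))\Big]d\zeta .$$
Stationarity lets us replace $(\Phi(\zeta),\Phi'(\zeta))$ by $(\Phi(0),\Phi'(0))$. The indicator then integrates to one. ∎

### B. Local limit

For fixed real $x$, put
$$E_x=\sigma_*+\Gamma x,\qquad\Phi_N^x(\zeta)=\frac{\Sigma(E_x+\Delta\zeta)-\sigma_*}\Gamma .$$

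**Proposition 9.** *Assume (H). There is a coupling under which, almost surely, the point process $\{(\mu_j-E_x)/\Delta\}$ converges to $\{y_j\}$ and $\Phi_N^x\to\Phi$ locally uniformly on $\mathbb C\setminus\{y_j\}$. If $\gamma\to\infty$, this holds jointly at any two distinct values of $x$, with independent limits.*

*Proof.* Give each $e\in\mathcal B$ the position $(|W_e|-E_x)/\Delta$ and the mark $NT\omega_e^{s_e}/\Omega_+$. The edges are independent, and each falls in a bounded interval of length $d$ with probability $(d+o(1))/NT$, whatever its sign. The marked points therefore converge to $\{(y_j,\kappa_j)\}$.

Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and take $L\ge2|\zeta|$. Since $\Omega_+\theta^2/(NT\Delta)=\Gamma/\pi$, the contribution to $\Sigma_0/\Gamma$ from positions in $[-L,L]$ converges in law to
$$\frac1\pi\sum_{|y_j|\le L}\frac{\kappa_j}{\zeta-y_j}.$$
Its mean converges to $\pi^{-1}\int_{-L}^Ldy/(\zeta-y)=-i+O(1/L)$.

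By (13) and (14), the rest of $(\Sigma_0-\sigma_*)/\Gamma$ has mean and variance $O(1/L)+o(1)$. Let $L\to\infty$ and apply Proposition 7. This gives convergence of $\Phi_N^x$ at any finite set of points in the upper half-plane, jointly with the marked process.

By (7), components with two or more edges place only $O(pL)$ eigenvalues in $E_x+\Delta[-L,L]$ on average. The same bound holds for their magnitudes $|W_e|$. The eigenvalues of $D$ in this window are thus exactly the $|W_e|$ in it, w.h.p. The second part of Proposition 7 now gives the joint convergence of the rescaled $\mu_j$.

By Skorokhod's theorem, we may assume almost sure convergence of these points and of $\Phi_N^x$ on a countable dense subset of the upper half-plane containing $i$. In rescaled variables, (4) gives
$$\Phi_N^x(\zeta)-\Phi_N^x(i)=\sum_j\frac{\hat c_j\,(i-\zeta)}{(\zeta-\hat\mu_j)(i-\hat\mu_j)},\qquad\sum_j\frac{\hat c_j}{1+\hat\mu_j^2}=-\operatorname{Im}\Phi_N^x(i).$$
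The functions are therefore eventually bounded on each compact subset of $\mathbb C\setminus\{y_j\}$, and Vitali's theorem applies.

If $\gamma\to\infty$, the windows at distinct $x$ are eventually disjoint. Their limiting Poisson processes are independent, and the argument applies to both at once. ∎

### C. Proofs of the theorems

We first work with $H$. For an eigenpair $(\lambda,\psi)$ with nonzero overlap, put
$$\tilde Z=\langle w_+,\psi\rangle^2,\qquad X=\frac{\lambda-\sigma_*}\Gamma,\qquad Y=\frac{1/\tilde Z-1}\gamma .$$
Let $\Pi_N=\sum_\psi\tilde Z\,\delta_{(X,Y)}$, a probability measure.

A real solution of $\lambda=\Sigma(\lambda)$ outside $\{\mu_j\}$ is an eigenvalue of $H$, and it is simple by interlacing. The residue formula gives $\tilde Z=1/(1-\Sigma'(\lambda))$. For $\lambda=E_x+\Delta\zeta$, these relations become
$$X=x+\zeta/\gamma=\Phi_N^x(\zeta),\qquad Y=-(\Phi_N^x)'(\zeta). \tag{17}$$

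*Bounded coupling.* Suppose $\gamma\to\gamma_0<\infty$. Then (H) holds, and we use Proposition 9 at $x=0$. The function $\zeta-\gamma_0\Phi(\zeta)$ has derivative at least one. Each of its real roots is therefore a limit of roots of $\zeta-\gamma\Phi_N^0(\zeta)$. By (17), the corresponding atoms of $\Pi_N$, each belonging to a single eigenvector, converge to those of
$$\Pi=\sum_{\zeta=\gamma_0\Phi(\zeta)}\frac{\delta_{(\Phi(\zeta),-\Phi'(\zeta))}}{1-\gamma_0\Phi'(\zeta)} .$$
Thus $\Pi$ has mass at most one. Its mean mass is one by (16), so its mass is one almost surely. No mass is lost, and $\Pi_N\to\Pi$ weakly.

By (16), $\mathbb E\Pi$ is the law of $(\Phi(0),-\Phi'(0))$. Under this law $X$ is standard Cauchy. By (15), $1/(1+\gamma_0Y)$ has the law of $\chi^2/(\chi^2+g_0)$, where $g_0=\lim g$. When $\gamma_0=0$, the only root is $\zeta=0$, and it has weight one.

*Large coupling: line shape.* Suppose $\gamma\to\infty$, without assuming (H). Take $z=\sigma_*+\Gamma\zeta$ with $\operatorname{Im}\zeta>0$, which is of type I. The variance bound (14) is $O(\Gamma^2/\gamma)$. Proposition 7 and (13) give $\Sigma(z)=\sigma_*-i\Gamma+o_P(\Gamma)$. Hence, in probability,
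$$\sum_\psi\frac{\tilde Z}{\zeta-X}=\frac\Gamma{z-\Sigma(z)}\to\frac1{\zeta+i}.$$
The limit is the Stieltjes transform of the standard Cauchy law.

*Large coupling: individual weights.* Assume (H) in addition, and let $0\le\varphi\le1$ be continuous. We have the exact identity
$$\Pi_N(\varphi)=\int I_N(x)\,dx,\qquad I_N(x)=\sum_{\lambda\in(E_x,E_x+\Delta)}\gamma\tilde Z\,\varphi(X,Y).$$
The real roots of $\Phi(\zeta)=x$ are simple, so they persist in (17). In the coupling of Proposition 9,
$$\liminf_NI_N(x)\ge I(x):=\sum_{\zeta\in(0,1):\ \Phi(\zeta)=x}\frac{\varphi(x,-\Phi'(\zeta))}{|\Phi'(\zeta)|}.$$
A change of variables and stationarity give
$$\int\mathbb EI(x)\,dx=\mathbb E\varphi(\Phi(0),-\Phi'(0))=:c.$$
Fatou's lemma yields $\liminf\mathbb E\Pi_N(\varphi)\ge c$. The same argument for $1-\varphi$ shows that $\mathbb E\Pi_N(\varphi)\to c$.

Apply Fatou's lemma once more, now using the independent limits at $x\ne x'$. It gives
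$$\liminf_N\mathbb E\big[\Pi_N(\varphi)\,\Pi_N(1-\varphi)\big]\ge c(1-c).$$
Since $\Pi_N(1-\varphi)=1-\Pi_N(\varphi)$, the variance of $\Pi_N(\varphi)$ tends to zero. So $\Pi_N$ converges in probability to the law of $(\Phi(0),-\Phi'(0))$. By (15), the law of $g\tilde Z=g/(1+\gamma Y)$ under $\Pi_N$ converges to that of $\chi^2$.

*Return to the covariance matrix.* For $\sigma_k>0$, the eigenvectors of $H$ with eigenvalues $\pm\sigma_k$ are $\psi_k^\pm=(U_k,\pm V_k)/\sqrt2$, where $U_k$ is the left singular vector. Therefore
$$\langle v,V_k\rangle=\langle w_+,\psi_k^+\rangle-\langle w_+,\psi_k^-\rangle .$$
In every regime, $X$ is tight under $\mathbb E\Pi_N$ and $\sigma_*/\Gamma\to\infty$. The weight of $w_+$ on nonpositive eigenvalues is thus $o_P(1)$.

Write $\tilde Z_k=\langle w_+,\psi_k^+\rangle^2$, and set $\tilde Z_k=0$ if $\sigma_k=0$. Cauchy–Schwarz and $\sum_kZ_k=1$ give
$$d_N:=\sum_k|Z_k-\tilde Z_k|=o_P(1).$$
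The indices with $|Z_k-\tilde Z_k|>\sqrt{d_N}\,\tilde Z_k$ carry $\tilde Z$-weight at most $\sqrt{d_N}$. All the limits above consequently hold with $Z_k$ in place of $\tilde Z_k$.

In Theorem 1(i), $\sigma_{k_*}/\theta\to1$, so Proposition 3(a) gives $k_*/K\to1$. For the last claim of Theorem 2, its first part gives, for every $c>0$,
$$\sum_{gZ_k>c}Z_k\to\mathbb P(\chi^2>c),\qquad\frac1g\,\#\{k:gZ_k>c\}=\sum_{gZ_k>c}\frac{Z_k}{gZ_k}\to\mathbb E[\chi^{-2};\chi^2>c].$$
The minimum defining $n(r)$ is attained by taking the largest $Z_k$ first. Letting $c$ approach $c_r$ from both sides completes the proofs. ∎

## VI. Conclusions

For one-factor signs, the competition described in [1] is governed by the single parameter $\gamma\asymp K^2/N$. The amplitudes produce about $K$ eigenvalues above the market level, and reshuffling preserves this count. The signs produce a market line with center and width (1). Reshuffling removes this line when the factor has no mean drift.

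At fixed sign correlation, the line lies at rank of order $N^{2-\alpha}$:

| Tail index | Market mode |
|---|---|
| $3/2<\alpha<2$ | One delocalized eigenvector, with Cauchy eigenvalue fluctuations |
| $\alpha=3/2$ | Random weights of order one, with the law in Theorem 1(ii) |
| $1<\alpha<3/2$ | A deterministic Breit–Wigner profile, with all overlaps tending to zero |

The value $\alpha=1.7$ used in [1] falls in the first phase. There the model has a market eigenvector, but its rank grows like $N^{0.3}$. Any fixed number of leading principal components therefore misses it as $N\to\infty$.

For $\sqrt2<\alpha<3/2$, the mode is shared by order $N^{3-2\alpha}$ eigenvectors, with the constant given in Theorem 2. For $1<\alpha\le\sqrt2$ we have proved the line shape but not this count, because our control of individual levels requires (H). All results are asymptotic statements about the model, and we have made no comparison with market data.
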